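\documentclass[10pt,aps,prd,twocolumn,notitlepage,nofootinbib,floatfix]{revtex4-1}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Hidden thin shells can imitate any globally hyperbolic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flat ``defect wormhole'' metrics have smooth components, but conceal a
thin shell at the throat where they degenerate. I prove that shells
concealed in this way suffice to approximate an arbitrary geometry.
On a compact region of any globally hyperbolic spacetime with
orientable Cauchy surfaces, the metric is a uniform limit of flat
defect metrics, once proper distance is used as the coordinate across
each defect. The defects are finitely many small, disjoint, timelike
tubes with spherical topology. Spacetimes that share a past have
approximants with exactly the same past. The first-order and
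Einstein--Rosen field equations accept all of these approximants as
vacuum solutions.
\end{abstract}

\maketitle

The starting point of this note is Klinkhamer's defect wormhole
\cite{Klinkhamer2023}, which results from substituting
$r=\sqrt{\lambda^2+\varrho^2}$, $\varrho\in\R$, in the Minkowski line
element [the signature is $(-,+,+,+)$ and $G=c=1$]:
\begin{equation}\label{Eq-Defect}
  ds^2=-dt^2+\frac{\varrho^2\,d\varrho^2}{\lambda^2+\varrho^2}
  +(\lambda^2+\varrho^2)\,d\Omega^2 .
\end{equation}
The components are smooth, and the curvature vanishes away from the
degenerate surface $\varrho=0$. Feng \cite{Feng2023} showed that this
surface carries a thin shell, and observed that reading the metric as
a vacuum solution would leave one function, the throat radius
$\lambda(t)$, undetermined. The shell was computed in detail in
\cite{Baines2023}, and a similar one was recently found in a black
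bounce metric \cite{Lessa2026}. The vacuum reading continues to be
defended \cite{Klinkhamer2024,Dimaschko2026}, on the basis of field
equations that remain meaningful for degenerate metrics. These
discussions concern a single, spherically symmetric throat. I will show
that without this restriction, the freedom is not one function of time
but the entire spacetime metric, up to an arbitrarily small error.

Consider first a defect of arbitrary shape. Let $\eta$ be the metric of
Minkowski space $\R^{1,3}$, also denoted by a dot. Let
$F:M\to\R^{1,3}$ be a smooth map of a four-manifold which is a local
diffeomorphism except on finitely many disjoint hypersurfaces, the
\emph{defects}. Suppose that near each defect there are coordinates
$(\rho,y^a)$ in which
\begin{equation}\label{Eq-Fold}
  F=X(y)+\rho^2\,\nu(y),
\end{equation}
where $X$ is a timelike immersion with unit normal $\nu$. I call
$\hat g=F^*\eta$ a \emph{flat defect metric}. With
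$h_{ab}=\partial_aX\cdot\partial_bX$ and
$K_{ab}=\partial_aX\cdot\partial_b\nu$, it takes the form
\begin{equation}\label{Eq-Smooth}
  \hat g=4\rho^2d\rho^2
  +(h_{ab}+2\rho^2K_{ab}+\rho^4K_{ac}K^c{}_b)\,dy^ady^b
\end{equation}
near the defect. Equation \eqref{Eq-Defect} is the case in which $X$ is
a static round cylinder.

Every such $\hat g$ passes the tests on which the vacuum reading rests.
The smooth tetrad $dF^\mu$, together with the zero spin connection, has
no torsion or curvature anywhere, so it solves the first-order vacuum
equations (this use of pullbacks appears in \cite{Horowitz1991}). The
Einstein--Rosen expression $(\det\hat g)^2R_{\mu\nu}$
\cite{EinsteinRosen1935} is a polynomial in $\hat g$ and its
derivatives. It vanishes off the defects, and therefore everywhere.
On the other hand, in terms of the proper distance $\ell=\rho|\rho|$,
Eq.~\eqref{Eq-Smooth} becomes the nondegenerate Lipschitz metric
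\begin{equation}\label{Eq-Unfolded}
  d\ell^2+(h_{ab}+2|\ell|K_{ab}+\ell^2K_{ac}K^c{}_b)\,dy^ady^b .
\end{equation}
The extrinsic curvature jumps by $2K_{ab}$, and the junction conditions
\cite{Israel1966} give the hidden shell
\begin{equation}\label{Eq-Shell}
  S_{ab}=-\frac{1}{4\pi}\left(K_{ab}-K^c{}_c\,h_{ab}\right).
\end{equation}

How much geometry can these shells carry? Let $I$ be a compact
interval, let $\Sigma$ be a closed, connected, orientable
three-manifold, and consider any smooth metric
\begin{equation}\label{Eq-Split}
  g=-\beta\,dt^2+k_t \quad\text{on}\quad M=I\times\Sigma ,
\end{equation}
where $\beta>0$ is a function on $M$ and the $k_t$ are Riemannian
metrics on $\Sigma$. No field equation or energy condition is imposed
on $g$. Norms, distances and covariant derivatives will refer to a fixed
product Riemannian metric on $M$ and to the Euclidean norm on $\R^4$.

\medskip
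\noindent\textbf{Theorem.} \emph{For every $\varepsilon>0$ there are a
flat defect metric $\hat g$ and a Lipschitz Lorentzian metric
$g_\varepsilon$ on $M$ with the following properties.}

\emph{(i) $|g_\varepsilon-g|<\varepsilon$ everywhere.}

\emph{(ii) Off the defects, $\hat g=\psi^*g_\varepsilon$. Here $\psi$
is a homeomorphism of $M$ that preserves $t$, moves points by less than
$\varepsilon$, is a diffeomorphism off the defects, and is the
substitution $\ell=\rho|\rho|$ near each of them.}

\emph{(iii) Each defect is a timelike tube $I\times S^2$. Each of its
sections $t=\mathrm{const}$ has diameter less than $\varepsilon$ in
$\Sigma$, and on none of them does $S_{ab}$ vanish identically.}

\emph{(iv) If two metrics \eqref{Eq-Split} agree for $t\le t_1$, their
approximants $\hat g$ can be chosen to agree exactly for $t\le t_1$.}
\medskip

This covers every compact region of every globally hyperbolic spacetime
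with orientable Cauchy surfaces. Such a spacetime is isometric to a
product $\R\times\Sigma$ with a metric of the form \eqref{Eq-Split}
\cite{BernalSanchez2005}. If $\Sigma$ is not compact, choose a compact
submanifold with boundary whose interior contains the projection of the
region. Then pass to its double, extending $\beta$ and $k_t$ from a
neighborhood of the region with a partition of unity.

The proof borrows from convex integration. The corrugations below are of
the type introduced by Nash and Kuiper \cite{Nash1954,Kuiper1955}; a
version for spacelike embeddings in Lorentzian manifolds is given in
\cite{Boukholkhal2024}. Gromov showed that Riemannian manifolds admit
length-preserving maps to Euclidean space of the same dimension
\cite{Gromov1986} (see also \cite{KSS2014}), but those maps are
necessarily singular on a dense set wherever the curvature is nonzero.
Folding along pairs of nested spheres is a device of Eliashberg and
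Mishachev \cite{Eliashberg1970,EM2011}, used there for topological
purposes. Regge's piecewise flat metrics \cite{Regge1961} place the
curvature on conical hinges, which are absent here. The task is to
control a Lorentzian metric while keeping the folds smooth, disjoint and
timelike. I first obtain the correct metric in three directions without
any folds, and then supply the fourth direction by folding.

Two topological facts are needed. First, every cooriented plane field on
a closed three-manifold is homotopic to the tangent field of a smooth
foliation \cite{Wood1969}. Since $\Sigma$ is parallelizable, it
therefore has a cooriented foliation by surfaces. Denote its tangent
planes by $E_0$.

Second, there is a smooth map $u:\Sigma\to\R^3$ with $du$ injective on
$E_0$. This follows from Gromov's theorem that an open, ample
first-order differential relation has a solution whenever it has a
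formal solution (\cite{Gromov1986} and Chap.~18 of \cite{EM2002}). A
parallelization of $\Sigma$ is a formal solution. To check ampleness,
fix $du$ on a plane in $T_x\Sigma$. The allowed values of $du$ on a
transverse vector form the empty set, all of $\R^3$, or the complement
of a line, and the last is connected with convex hull $\R^3$.

Let $E=\R\partial_t\oplus E_0$, and let $Y$ be its $g$-unit normal,
which is tangent to the slices of constant $t$. Set
$\theta=g(Y,\cdot)$, and let $\Pi=Y\otimes\theta$ be the projection onto
$Y$. The first half of the proof establishes the following claim. There
is a constant $B$ such that for every small $\delta>0$, there are a
smooth map $f:M\to\R^{1,3}$ and a smooth field of linear maps
$A:TM\to\R^{1,3}$ with
\begin{equation}\label{Eq-Claim}
\begin{gathered}
  |A|\le B,\qquad |A^*\eta-g|\le B\delta,\\
  |df-A(1-\Pi)|\le B\delta .
\end{gathered}
\end{equation}
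In other words, $f$ is nearly isometric along $E$ and nearly constant
along $Y$. Because the Lorentz group is not compact, the first bound
does not follow from the second. It is essential that $B$ be independent
of $\delta$.

Fix $\Lambda>\max\sqrt\beta$, so that $g+\Lambda^2dt^2$ is positive
definite. Near any point, choose three functions $y^a$ that are constant
along $Y$ and whose differentials restrict to a basis of $E^*$. After a
linear change of the $y^a$, the restriction of $g+\Lambda^2dt^2$ to $E$
equals $\sum_{a\le b}(dy^a+dy^b)^2$ at that point. These six squares
form a basis for the quadratic forms on $E$, so the coefficients in this
basis are smooth and remain positive nearby. A partition of unity of the
form $\sum\chi_i^2=1$ then gives
\begin{equation}\label{Eq-Decomp}
  g|_E+\Lambda^2dt^2=\sum_{j=1}^m a_j^2\,\xi_j^2,
  \qquad \xi_j=d\varphi_j|_E ,
\end{equation}
where each $a_j$ is smooth, $\varphi_j$ is defined near the support of
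$a_j$, and $d\varphi_j(Y)=0$. None of this depends on $\delta$.

For a quadratic form $\gamma$ on $E$ that is positive definite on
$E_0$, define the lapse $\alpha>0$ by
\begin{equation}
  -\alpha^2=\min\{\gamma(v,v):v\in E,\ dt(v)=1\},
\end{equation}
provided the minimum is negative. Then $\gamma$ is Lorentzian, and the
future unit normal $n\in E$ to $E_0$ satisfies
$\gamma(n,\cdot)=-\alpha\,dt$ and $dt(n)=1/\alpha$. Call $\gamma$
\emph{admissible} if $\tfrac12\min\sqrt\beta<\alpha<2\Lambda$. This is
an open condition, and the ratio of two admissible lapses is less than
$Q=4\Lambda/\min\sqrt\beta$. The forms
\begin{equation}
  \Gamma_j=-\Lambda^2dt^2+\delta^2\,du\cdot du
  +\sum_{i\le j}a_i^2\xi_i^2
\end{equation}
increase with $j$. The first, $\Gamma_0$, has lapse $\Lambda$, and the
last, $\Gamma_m=g|_E+\delta^2du\cdot du$, has lapse $\sqrt\beta$. Hence
all are admissible. The map $f_0=(\Lambda t,\delta u)$ induces
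$\Gamma_0$ on $E$, and the remaining terms will be added one at a time.

For this purpose, given $b>0$, set $\kappa=b^2-1$ and define the
$2\pi$-periodic functions of $\tau$
\begin{equation}\label{Eq-Loops}
\begin{gathered}
  z=\left[\frac{3b+1}{(1+b)^3}\right]^{1/2}\cos\tau,\\
  p=\frac{1-(1+b)^2z^2}{(1+b)(1+\kappa z^2)},\qquad
  q=\frac{2bz}{1+\kappa z^2}.
\end{gathered}
\end{equation}
The quantity $1+\kappa z^2$ ranges between $1$ and $4b^2/(1+b)^2$, so
$p$ and $q$ are smooth in $(b,\tau)$. With brackets denoting the average
over $\tau$, they satisfy
\begin{equation}\label{Eq-LoopProps}
\begin{gathered}
  2p+\kappa p^2+q^2=1,\qquad \langle p\rangle=\langle q\rangle=0,\\
  |p|\le\max(1,b^{-2}).
\end{gathered}
\end{equation}
To see this, note that $1+\kappa p=b(1-\kappa z^2)/(1+\kappa z^2)$.
Thus $(1+\kappa p)^2+\kappa q^2=1+\kappa$. Since
$\langle(1+\kappa z^2)^{-1}\rangle=(1+b)/2b$, one also has
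$\langle1+\kappa p\rangle=1$. These give the first two identities for
$\kappa\ne0$, and by continuity for $\kappa=0$. The function $q$ changes
sign under $\tau\to\tau+\pi$. Finally, the numerator of $p$ has modulus
at most $2$, and its denominator is at least $2\min(1,b^2)$.

Now let $(a,\xi,\varphi)$ be one of the terms in
Eq.~\eqref{Eq-Decomp}. Suppose that $f$ induces a form $\gamma$ on $E$,
and that $\gamma$ and $\gamma'=\gamma+a^2\xi^2$ are both admissible. Let
$\xi^\sharp\in E$ be the $\gamma$-dual of $\xi$, and let $e$ be the unit
normal to the timelike hyperplane $df(E)$, with its sign fixed by the
orientation of $E$. Since
$\det\gamma=-\alpha^2\det(\gamma|_{E_0})$, one may define $b>0$ by
\begin{equation}\label{Eq-b}
  b^2=1+a^2\xi(\xi^\sharp)=\frac{\det\gamma'}{\det\gamma}
  \ge\frac{\alpha'^2}{\alpha^2}\ge Q^{-2}.
\end{equation}
The corrugated map of frequency $\omega$ is
\begin{equation}
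\begin{gathered}
  f'(x)=f(x)+\frac1\omega\int_0^{\omega\varphi(x)}W(x,\tau)\,d\tau,\\
  W=a^2p\,df(\xi^\sharp)+a\,q\,e .
\end{gathered}
\end{equation}
As $\langle W\rangle=0$, the integral is periodic in its upper limit.
Therefore $df'=df+W\otimes d\varphi+O(1/\omega)$, with $W$ evaluated at
$\tau=\omega\varphi$. In particular,
$df'(Y)=df(Y)+O(1/\omega)$. On $E$, the leading part
$C=df|_E+W\otimes\xi$ induces
\begin{equation}
  C^*\eta=\gamma+a^2(2p+\kappa p^2+q^2)\,\xi^2=\gamma' .
\end{equation}

The boost produced by this step is controlled by the lapses alone. The
normals $n$ and $n'$ of $\gamma$ and $\gamma'$ satisfy
$\gamma(n,n')=-\alpha/\alpha'$ and $\gamma'(n,n')=-\alpha'/\alpha$.
Subtracting gives $a^2\xi(n)\xi(n')=\alpha/\alpha'-\alpha'/\alpha$, and
hence
\begin{equation}\label{Eq-Boost}
\begin{aligned}
  df(n)\cdot Cn'&=\gamma(n,n')+a^2p\,\xi(n)\xi(n')\\
  &=-\frac{\alpha}{\alpha'}
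  +p\left(\frac{\alpha}{\alpha'}-\frac{\alpha'}{\alpha}\right).
\end{aligned}
\end{equation}
By Eqs.~\eqref{Eq-LoopProps} and \eqref{Eq-b}, this has modulus at most
$Q+Q^3$, however small $\delta$ may be.

Apply the step $m$ times, starting from $f_0$ and choosing each
frequency large after the preceding map has been fixed. The errors add,
so the form $\gamma_j$ induced by $f_j$ can be kept as close to
$\Gamma_j$ as desired. In particular, all the forms that occur are
admissible, and one can arrange that
\begin{equation}\label{Eq-Final}
  \gamma_m=g|_E+O(\delta),\qquad df_m(Y)=O(\delta).
\end{equation}
Here and below, $O(\delta)$ means a bound whose constant is independent
of $\delta$ and of all choices made after it. By Eq.~\eqref{Eq-Boost},
one can also arrange that the unit timelike vectors $U_j=df_j(n_j)$
satisfy $|U_{j-1}\cdot U_j|\le Q+Q^3+1$. Since $U_0=(1,0,0,0)$, the
triangle inequality on the unit hyperboloid yields
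\begin{equation}
  |U_m^0|\le\cosh\left[m\,\mathrm{arccosh}(Q+Q^3+1)\right].
\end{equation}
Set $f=f_m$, $A|_E=df|_E$ and $AY=e$. The vector $U_m$, the image of a
$\gamma_m$-orthonormal basis of $E_0$, and $e$ together form a Lorentz
frame. Every entry of a Lorentz matrix is bounded in modulus by its $00$
entry, so this frame is bounded independently of $\delta$. Together with
Eq.~\eqref{Eq-Final}, this proves the claim \eqref{Eq-Claim}.

It remains to restore length along $Y$. The idea is to move forward over
half of that length and backward over the other half, with the backward
motion confined to thin layers that close up into spheres. Cover
$\Sigma$ by finitely many boxes $\{|x_i|<1,\ |s_i|<1\}$, with
$x_i\in\R^2$, each relatively compact in a foliation chart of diameter
less than $\varepsilon/2$. The leaves are given by
$s_i=\mathrm{const}$, and I take $ds_i(Y)>0$. A partition of unity
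gives
\begin{equation}
  \theta=\sum_i c_i\,ds_i ,
\end{equation}
where $c_i\ge0$ is smooth on $M$ and has compact support in the product
of $I$ with the $i$th box. For a large number $N$ and offsets
$\sigma_i$, define
\begin{equation}\label{Eq-Saw}
  Z_0=\frac{1}{2N}\sum_i c_i\,\{Ns_i-\sigma_i\}\,Y ,
\end{equation}
where the braces denote the fractional part. This vector field is smooth
except across the finitely many discs $|x_i|\le1$ with $|s_i|<1$ and
$Ns_i-\sigma_i\in\mathbb Z$. On crossing such a disc in the direction of
$Y$, it jumps by $-c_iY/2N$.

The offsets can be chosen so that all the discs are disjoint. Indeed, a
disc belonging to one chart lies in a leaf, and so meets another chart
in at most countably many level sets of $s_i$. One chooses the
$\sigma_i$ successively to avoid these levels. Next, thicken the discs
slightly, toward decreasing $s_i$ and within their charts, to obtain
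disjoint smooth closed balls. The boundary sphere $\mathcal S$ of each
ball contains its disc as a flat face, on which $Y$ points outward.

Let $L=1-\Pi/2$. Along each tube $I\times\mathcal S$, with tangent
spaces $T$, let $V$ be the $g$-unit normal to the hyperplane $LT$, with
the sign for which $L^{-1}V$ points out of the ball. Since
$\partial_t\in LT$, the vector $V$ is tangent to the slices. It is
therefore bounded independently of the shape of $\mathcal S$. On the
flat face, $T=E$ and $V=Y$. Extend $V$ to a smooth field $Z_1$ on the
closed balls, tangent to the slices, and set $Z_1=0$ outside them.
Choose a constant $w>0$ so small that $wZ_1$ has $C^1$ norm at most
$1/N$ on the balls, and put $Z=Z_0+wZ_1$. On either side of the tubes,
\begin{equation}\label{Eq-Z}
  Z=O(1/N),\qquad \nabla Z=\tfrac12\Pi+O(1/N),
\end{equation}
while across each tube,
\begin{equation}\label{Eq-Jump}
  Z^{\rm out}-Z^{\rm in}=-JV .
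\end{equation}
Here $J=w+c_i/2N$ on the disc and $J=w$ on the rest of $\mathcal S$.
The function $J$ is strictly positive, and it is smooth because $c_i$
vanishes near the rim of the disc. The constants in $O(1/N)$ may depend
on $\delta$, but not on $N$ or on the spheres.

Cut $M$ along the tubes, and insert into each cut a layer
$I\times\mathcal S\times[0,1]$, whose last coordinate $\zeta$ increases
from the inner side to the outer side. Call the result $\widehat M$, and
let $\varpi:\widehat M\to M$ collapse the layers. On the layers set
$Z=(1-\zeta)Z^{\rm in}+\zeta Z^{\rm out}$, which makes $Z$ a continuous
vector field along $\varpi$. Define
\begin{equation}\label{Eq-TwoMaps}
\begin{aligned}
  \Psi&=\exp_\varpi(-Z):\ \widehat M\to M,\\
  \Theta&=f\circ\varpi+AZ:\ \widehat M\to\R^{1,3},
\end{aligned}
\end{equation}
where $\exp$ belongs to the fixed product metric, so that $\Psi$
preserves $t$. Both maps are continuous, and they are smooth up to the
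boundary on each layer and on each component of the remainder.

Identify the tangent spaces at $\varpi(x)$ and $\Psi(x)$ by parallel
transport. Equations \eqref{Eq-Claim} and \eqref{Eq-Z} give
\begin{equation}\label{Eq-Tangential}
\begin{aligned}
  d\Psi(v)&=Lv+O(1/N),\\
  d\Theta(v)&=A(1-\Pi)v+\tfrac12A\Pi v+O(\delta)+O(1/N)\\
  &=ALv+O(\delta)+O(1/N)
\end{aligned}
\end{equation}
for every unit vector $v$ outside the layers. The same estimates hold
inside a layer for $v\in T$, because $Z$ is there a convex combination
of its two boundary values. In the remaining direction,
Eq.~\eqref{Eq-Jump} gives
\begin{equation}\label{Eq-Normal}
\begin{aligned}
  d\Psi(J^{-1}\partial_\zeta)&=V+O(1/N),\\
  d\Theta(J^{-1}\partial_\zeta)&=-AV .
\end{aligned}
\end{equation}
The linear maps $L$ and $(v,\mu)\mapsto Lv+\mu V$, with $v\in T$ and
$\mu\in\R$, have uniformly bounded inverses. They also preserve
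orientation, since $\det L>0$ and $L^{-1}V$ points outward. For large
$N$, then, $\Psi$ has positive Jacobian on every piece, so adjacent
pieces are sent to opposite sides of their common boundary. It follows
that $\Psi$ is an orientation-preserving local homeomorphism on each
slice. The slices are compact, so it is a covering map. Scaling $Z$ to
zero gives a homotopy to $\varpi$, which has degree one. Hence $\Psi$ is
a homeomorphism.

Take $N$ so large that all the $O(1/N)$ terms are smaller than
$\delta$, and set $\Phi=\Theta\circ\Psi^{-1}$. By
Eqs.~\eqref{Eq-Tangential} and \eqref{Eq-Normal},
\begin{equation}\label{Eq-dPhi}
  d\Phi=
  \begin{cases}
    A+O(\delta)&\text{outside the layers},\\
    AR_V+O(\delta)&\text{inside the layers},
  \end{cases}
\end{equation}
where $R_V=1-2V\otimes g(V,\cdot)$ is the reflection in $V^\perp=LT$.
Since $R_V$ is a bounded isometry of $g$ and $A$ is bounded,
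$\Phi^*\eta=g+O(\delta)$ on every piece. The map $\Phi$ is smooth except
on the images under $\Psi$ of the boundaries of the layers. These are
finitely many disjoint smooth tubes $D\cong I\times S^2$. They are
timelike, because their tangent spaces lie within $O(\delta)$ of
$V^\perp$.

A last adjustment puts the creases in the exact form \eqref{Eq-Fold}.
Near a tube $D$, let $\ell$ be the signed $k_t$-distance to $D$ within
each slice, positive outside the layer, and let $y\in D$ be the foot
point. On $D$ one has $\partial_\ell=\pm V+O(\delta)$. By
Eqs.~\eqref{Eq-Claim} and \eqref{Eq-dPhi}, $X=\Phi|_D$ is a timelike
immersion, and it has a unit normal $\nu=A\partial_\ell+O(\delta)$. The
one-sided derivatives $\partial_\ell\Phi$ at $\ell=0^\pm$ are
$\pm\nu+O(\delta)$. The difference
\begin{equation}
  \Delta=\Phi-X(y)-|\ell|\,\nu(y)
\end{equation}
thus vanishes on $D$, and its one-sided derivatives there are
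$O(\delta)$. On a sufficiently thin collar $|\ell|\le\ell_0$, one
therefore has $d\Delta=O(\delta)$ and $\Delta=O(\delta)|\ell|$. Replace
$\Phi$ by $\Phi-\chi(\ell/\ell_0)\Delta$, where $\chi$ is a fixed cutoff
supported in $(-1,1)$ and equal to one near zero. This changes $d\Phi$
by $O(\delta)$, and makes $\Phi=X+|\ell|\nu$ near $D$.

Once this has been done on disjoint collars of all the tubes,
$g_\varepsilon=\Phi^*\eta$ is smooth off the tubes and is given by
Eq.~\eqref{Eq-Unfolded} near them. It is Lipschitz and equals
$g+O(\delta)$, which proves (i) for small $\delta$. Let $\psi$ be the
identity outside the collars. Inside them, let it be
$(\rho,y)\mapsto(\ell(\rho),y)$, where $\ell(\rho)$ equals $\rho|\rho|$
near zero, equals $\rho$ near $\pm\ell_0$, and is smooth with positive
derivative for $\rho\ne0$. Then $F=\Phi\circ\psi$ is smooth and has the
form \eqref{Eq-Fold}, so $\hat g=F^*\eta$ satisfies (ii) if the collars
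are thin enough.

The bound on diameters in (iii) holds because each sphere lies in a
small chart and $Z=O(1/N)$. Suppose that $S_{ab}$ vanished on a whole
section of a tube. By Eq.~\eqref{Eq-Shell}, $K_{ab}$ would vanish there,
and $\nu$ would be constant along the section. Then $X$ would immerse a
two-sphere as a spacelike surface in a hyperplane $\R^{1,2}$. Projecting
along the time axis would give a local diffeomorphism $S^2\to\R^2$,
which is impossible.

For (iv), use the same foliation, map $u$, constant $\Lambda$, charts,
partitions of unity and spheres for both metrics. The functions $y^a$
used in Eq.~\eqref{Eq-Decomp} can be taken to agree for $t\le t_1$,
since the flow of $Y$ preserves $t$. The subsequent linear change can be
taken to be the same at points with $t\le t_1$, and around all other
points one uses neighborhoods contained in $t>t_1$. The two
decompositions then agree for $t\le t_1$. Use the same linear extension
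operator, acting on each slice separately, to define $Z_1$. The
parameters $\delta$, $\omega_j$, $N$, $w$ and $\ell_0$ need only be
successively small or large enough, so they too can be shared. With
these choices made, every formula on a slice involves only the data and
their derivatives on that slice. The two maps $F$ therefore agree for
$t\le t_1$, and the proof is complete.

Some restriction on causality is necessary. Suppose that $g$ had a
closed timelike curve. It would remain timelike for any nearby
$g_\varepsilon=\Phi^*\eta$, and could be perturbed to cross the defects
transversally. At each crossing, $d\Phi$ changes by the reflection in
the spacelike vector $\nu$, which preserves time orientation. The
Minkowski time $\Phi^0$ would then be strictly monotonic around a closed
curve, which is absurd. The G\"odel universe, for example, cannot be
approximated in this way. I also stress that the convergence in (i) is
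uniform convergence of the metric, not of its derivatives. The theorem
asserts neither that the shells obey an energy condition nor that their
stress tensors converge to that of $g$.

The theorem has two consequences. First, the shells hidden in smooth
flat metrics can account for the geometry of a star, a black hole, a
gravitational wave or an expanding universe. On any compact region,
light cones, volumes and proper times along timelike curves are
reproduced to any prescribed accuracy, with all of the curvature residing
in the shells \eqref{Eq-Shell}. If these metrics are counted as vacuum
solutions, the vacuum equations exclude no geometry of the form
\eqref{Eq-Split} at any finite accuracy.

Second, the indeterminacy of $\lambda(t)$ noticed in \cite{Feng2023}
extends to the whole metric. By (iv), any two futures of a common past
are approximated by solutions of the first-order and Einstein--Rosen
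vacuum equations that are identical up to $t_1$, defects included. A
theory that admits such defects must therefore add a law governing them.
One can postulate an additional equation of motion for the throat, as
in \cite{Dimaschko2026}, or, as in general relativity, treat
Eq.~\eqref{Eq-Shell} as matter and specify its equation of state.

\end{document}
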